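# Optimal 3-hopsets and linear-space exact distance oracles for graphs of bounded skeleton dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Kosowski and Viennot showed that an $n$-vertex graph of skeleton dimension $k$ and average edge length $L$ has an exact 3-hopset oracle of size $O(nk\log k\,(\log\log n+\log L))$ and expected query time $O(k^2\log^2k\,(\log\log n+\log L)^2)$. We replace $\log L$ by $\log L/\log(k\log L)$ in the size and reduce the query time to $O(k^2)$ in the worst case. We prove that the new size is optimal in all three parameters. We then give oracles that are smaller than any 3-hopset. For fixed $k$ they use linear space. Their query time is constant if $L\le 2^{\sqrt{\log n}}$, and $O((\log\log L)^2)$ in expectation for every $L$. Finally, we show that the optimal exponent of $\log L$ for $h$-hopsets is $1/\lfloor h/2\rfloor$.

## 1. Introduction

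### Setting

Let $G=(V,E)$ be a connected undirected graph with $n\ge4$ vertices and $m$ edges. We make the usual assumptions: edge lengths are at least 1, the shortest path $P_{uv}$ between any two vertices is unique, and every edge is a shortest path. We write $d(u,v)$ for distance and regard edges as continuous intervals. Logarithms are binary.

An *$r$-stem* of a vertex $x$ is the initial segment of length $r$ of a path $P_{xv}$ with $d(x,v)\ge 3r/2$. The *skeleton dimension* [KV] is the maximum, over $x\in V$ and $r>0$, of the number of $r$-stems of $x$. It is at most the highway dimension of [ADFGW] (see [KV]), so our upper bounds also hold for that parameter. Throughout, $k\ge2$ bounds the skeleton dimension and $L\ge4$ bounds the average edge length.

A *shortcut* $xy$ is an added edge of length $d(x,y)$. An *$h$-hopset* is a set $H$ of shortcuts such that every pair $u,v$ is joined in $G\cup H$ by a path of length $d(u,v)$ with at most $h$ edges.

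Statements about hopset size concern arbitrary real lengths. Statements about data structures concern integer lengths, on a word RAM with word size $w=\Theta(\log(nL))$. Answers are always exact. Expected query times hold for each fixed query, over the randomness of the construction.

### Previous results

Kosowski and Viennot [KV] gave hub labels, and hence 2-hopsets, of size $O(nk\log(nL))$. The main theorem of Gupta, Kosowski and Viennot [GKV] is the 3-hopset oracle quoted in the abstract. To my knowledge it has not been improved.

For constant highway dimension, Collette and Iacono [CI] gave a dynamic exact oracle with space $O(n\log U)$ and query time $O(\log(n+U))$, where $U$ is the ratio between the extreme edge lengths. The oracle of Feldmann and Filtser [FF] covers a broader class of graphs but is approximate.

### New results

Put
$$\Phi(n,k,L)=nk\log k\left(\log\log n+\frac{\log L}{\log(k\log L)}\right).$$

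**Theorem 1.** $G$ has a 3-hopset of size $O(\Phi)$. It can be stored in $O(\Phi)$ words so that distance queries take $O(k^2)$ time in the worst case.

**Theorem 2.** There are absolute constants $k_0,L_0$ with the following property. For all $k\ge k_0$, $L\ge L_0$ and integers $g\ge\max(\log L,\log^2k)$, there is a graph with $n=k^{\Theta(g)}$ vertices, skeleton dimension at most $k$ and average edge length at most $L$, all of whose 3-hopsets have size $\Omega(\Phi)$.

Thus the term $nk\log k\log\log n$ of [GKV] cannot be improved for 3-hopsets. Other oracles avoid it.

**Theorem 3.** $G$ has exact distance oracles with the following bounds.

* **(a)** Space $O(nk\log(kL))$ and expected query time $O(k)$. The space is $O(nk\log k)$ if $\log L\le\sqrt{\log n}$. For fixed $k$, the query time can be made $O(1)$ in the worst case.
* **(b)** Space $O(nk^2\log^2k)$ and expected query time $O(k(\log\log L)^2)$.

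For the last result, let $A_1(i)=2^i$ and $A_{p+1}(i)=A_p^{(i)}(1)$, where the superscript denotes iteration. Let $\lambda_{2a}(n)=\min\{l:A_a(l)\ge n\}$, so that $\lambda_4=\log^*$.

**Theorem 4.**

* **(a)** For every $a\ge2$, $G$ has a $2a$-hopset of size
$$O\big(nk\,\lambda_{2a}(n)+a\,nk^2\log k\cdot(\log(kL))^{1/a}\big).$$
* **(b)** For every $a\ge1$ and $\varepsilon>0$ there is a $k$ with the following property. For all large $L$ and all integers $g\ge\log L$, some graph with $n=k^{\Theta(g)}$ vertices, skeleton dimension at most $k$ and average edge length at most $L$ has no $(2a+1)$-hopset with fewer than $n(\log L)^{1/a-\varepsilon}$ edges.

For fixed $a$, the term $n\lambda_{2a}(n)$ is already necessary on a path [AS].

The table compares the oracles for fixed $k$, up to constant factors.

| Oracle | Space | Query time |
|---|---|---|
| [KV] | $n\log(nL)$ | $\log(nL)$ |
| [GKV] | $n(\log\log n+\log L)$ | $(\log\log n+\log L)^2$, expected |
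| Theorem 1 | $n(\log\log n+\log L/\log\log L)$ | $1$ |
| Theorem 3(a), $L\le2^{\sqrt{\log n}}$ | $n$ | $1$ |
| Theorem 3(b) | $n$ | $(\log\log L)^2$, expected |

Whether linear space and constant query time are simultaneously possible for every $L$ remains open.

## 2. Tools

Taking $r$ small in the definition of stems shows that all degrees are at most $k$. Hence $m\le nk/2$. By [KV, Proposition 1], every ball is covered by $2k+1$ balls of half the radius. Iterating gives the packing bound:

**(P)** For $R\ge r$, a ball of radius $R$ contains at most $(2R/r)^{O(\log k)}$ vertices that are pairwise at least $r$ apart.

The *scale* of a pair $u\ne v$ is $\sigma(u,v)=\lfloor\log d(u,v)\rfloor$. Put
$$\Lambda=\lceil\log(2kL\ln (4k))\rceil=\Theta(\log(kL)).$$
Distances are at most $mL$, so all scales lie in $[0,\Lambda+\log n]$. In particular, there are $O(w)$ scales.

We usually bound sizes in expectation. Repeating a construction until its size is at most twice the expectation makes the size bound certain, and at most doubles expected query times.

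**Lemma 5.** Using $O(nk)$ words, one can compute in $O(k)$ time a set of $O(1)$ consecutive *candidate scales* that contains $\sigma(u,v)$.

*Proof.* Bartal, Fandina and Neiman [BFN] show the following for a metric with doubling constant $\lambda$ and any $\alpha>2$. There are $O(\lambda^{1/\alpha}\log\lambda\log\alpha)$ ultrametrics, each dominating the metric, such that every distance is approximated within a factor $O(\alpha)$ by one of them.

Take $\alpha=3$ and $\lambda=2k+1$, which gives $O(k)$ ultrametrics. Store each as a tree, with the rounded logarithms of its node labels and a constant-time lowest common ancestor structure [HT]. The least estimate is within $O(1)$ of $\sigma(u,v)$. ∎

**Lemma 6.** For $x\in V$ and $R\ge r>0$, there is a set $Z$ of at most $(2R/r)^{O(\log k)}$ vertices such that every $P_{xv}$ of length at most $R$ contains some $z\in Z$ with $d(z,v)\le r$.

*Proof.* Fix $r$, and let $f(R)$ be the least size that suffices for every $x$. For $R\le r$ take $Z=\{x\}$.

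A path $P_{xv}$ with $3R/4<d(x,v)\le R$ begins with one of at most $k$ stems of length $R/2$. Extend that stem to the first vertex $x'$ at or after its end. Then $d(x',v)\le R/2$. Hence
$$f(R)\le f(3R/4)+kf(R/2)\le(k+1)f(3R/4),$$
and the bound follows. ∎

### 2.1 Chains of states

We use multiscale hitting sets, as in [ADFGW], and treat long edges separately, as in [CI]. We need only global bounds on the sizes of these sets.

The *level* of an edge $e$ of length $\ell(e)$ is $\lfloor\log\ell(e)\rfloor$. A $2^{i+1}$-stem is *light* if all its edges, including a partly covered last edge, have level at most $i$.

**Lemma 7.** There are vertex sets $X_0=V,X_1,X_2,\dots$ such that:

1. $X_i$ contains the endpoints of all edges of level $i$;
2. $X_{i+1}$ meets every light $2^{i+1}$-stem of every vertex of $X_i$;
3. $|X_i|\le n2^{\Lambda-i}$, and $N:=\sum_i|X_i|=O(nk\log k)$.

*Proof.* Given $X_i$, sample each edge $e$ of level at most $i$ independently with probability $\min(1,\ell(e)\ln(4k)/2^{i+1})$. Put into $X_{i+1}$ the endpoints of the sampled edges and of all edges of level $i+1$. Each of the at most $k|X_i|$ light stems is missed with probability at most $1/(4k)$. Add the starting vertex of each missed stem.

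Let $T_j$ be the total length of the edges of level at most $j$. Some outcome satisfies
$$|X_{i+1}|\le \tfrac14|X_i|+2\ln(4k)\,T_{i+1}/2^{i+1}.$$
Fix such an outcome. Since $T_j\le mL$, induction gives $|X_i|\le4mL\ln(4k)/2^i\le n2^{\Lambda-i}$.

Each edge contributes at most 4 to $\sum_jT_j/2^j$. Summing the recurrence therefore gives $\frac34N\le n+8m\ln(4k)$. ∎

A *state* is a pair $(x,i)$ with $x\in X_i$, and $i$ is its *level*. At most $2n2^{\Lambda-j}$ states have level at least $j$.

Let $(x,i)$ be a state and let $d(x,v)\ge3\cdot2^i$. Let $Q$ be the $2^{i+1}$-stem with which $P_{xv}$ begins. The *successor of $(x,i)$ towards $v$* is defined as follows.

* If $Q$ is light, it is $(y,i+1)$, where $y$ is the first vertex of $Q$ in $X_{i+1}$.
* Otherwise, take the first edge of $Q$ whose level $i'$ exceeds $i$, and let $y$ be its endpoint nearer to $x$. The successor is $(y,i')$.

Iterating gives the *chain towards $v$*. For $j>i$, call $v$ *$j$-far* from $(x,i)$ if $d(x,v)\ge2^{j+2}-2^{i+1}$.

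**Lemma 8.** Let $v$ be $j$-far from $s=(x,i)$. Then the chain from $s$ towards $v$ reaches a state of level at least $j$, and $v$ is $j$-far from all earlier states. The first such state $(y,i')$ satisfies
$$y\in P_{xv},\qquad d(x,y)<2^{j+1},\qquad i'\le\max(j,\log d(x,v)).$$
As $v$ varies, these states form a set $F_j(s)$ of size at most $k$.

*Proof.* Being $j$-far implies $d(x,v)\ge3\cdot2^j$, so the successor is defined. A step from level $l$ advances by at most $2^{l+1}$ and raises the level. It therefore preserves being $j$-far while the level stays below $j$.

The steps inspect only an initial part of $P_{xv}$, of length at most $\sum_{l=i}^{j-1}2^{l+1}<2^{j+1}$. So the outcome is determined by a $2^{j+1}$-stem of $x$, and there are at most $k$ of those. Finally, either $i'=j$ or $P_{xv}$ contains an edge of level $i'$. ∎

Put $F_j(s)=\{s\}$ when $s$ has level at least $j$. For a pair $(u,v)$ of scale $\sigma$ and an integer $j\le\sigma-3$, let $s_j(u,v)$ be the first state of level at least $j$ on the chain from $(u,0)$ towards $v$. For $j\le0$ this is $(u,0)$. Writing $s_j(u,v)=(x,i)$, Lemma 8 gives
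$$j\le i\le\sigma,\qquad x\in P_{uv},\qquad d(u,x)<2^{j+1}\le d(u,v)/4.\tag{1}$$
It also gives, for $j\le j'\le\sigma-3$,
$$s_j(u,v)\in F_j(u,0),\qquad s_{j'}(u,v)\in F_{j'}(s_j(u,v)).\tag{2}$$

### 2.2 Marks and hubs

A *segment* is a subinterval of a shortest path. A *marking rule* assigns to a segment $W$, regardless of orientation, an endpoint of an edge that overlaps $W$ in positive length. Thus if $W\subseteq P_{xy}$, the mark of $W$ lies on $P_{xy}$.

**Lemma 9.** Fix $r>0$. There are two marking rules for segments of length at least $r$ with the following properties. Let $Q$ be a segment of length at most $R$, where $R\ge r$. Let $Y$ be the number of distinct marks of its subsegments.

* For the *deterministic rule*, $Y\le(2R/r)^{O(\log k)}$.
* For the *random rule*, $\Pr[Y>y]\le qe^{-y/q}$ for all integers $y\ge0$, where $q=\lceil2R/r\rceil$.

*Proof.* Number the vertices.

For the deterministic rule, take a maximal set of vertices that are pairwise at least $r/8$ apart. Assign every vertex to a nearest one. This partitions $V$ into cells of diameter less than $r/4$.

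Suppose $W$ contains a vertex within $r/4$ of its midpoint. Let $C$ be the cell of the least such vertex, and mark the least vertex of $C\cap W$. If $W\subseteq Q$, then $C\cap Q=C\cap W$, because $Q$ is part of a shortest path. So each cell yields at most one mark for $Q$, and (P) bounds the number of cells that meet $Q$.

If $W$ has no such vertex, its midpoint lies on an edge that overlaps $W$ in length at least $r/2$. Mark the lesser endpoint of that edge. There are at most $2R/r$ such edges along $Q$.

For the random rule, draw an infinite sequence of independent points, uniformly with respect to length on the edges of $G$. Mark the lesser endpoint of the edge containing the first point that falls in $W$.

Cut $Q$ into $q$ equal pieces. Every subsegment of length at least $r$ contains a whole piece. So $Y$ is at most the number of points that fall in $Q$ until all pieces have been hit. This number exceeds $y$ with probability at most $q(1-1/q)^y$. ∎

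Following [KV], we choose hubs in the middle of paths. For a pair of scale $\sigma$, let $\operatorname{hub}(u,v)$ be the mark of the middle fifth of $P_{uv}$, with $r=2^\sigma/5$. We use the random rule unless stated otherwise. Define
$$\mathrm{Hub}_\sigma(x)=\{\operatorname{hub}(u,v):\ \sigma(u,v)=\sigma,\ x\in P_{uv},\ d(u,x)\le d(u,v)/4\}.$$
By (1), if $x=u$ or $x$ is the vertex of some $s_j(u,v)$, then
$$\operatorname{hub}(u,v)\in \mathrm{Hub}_\sigma(x)\cap P_{xv}.\tag{3}$$

**Lemma 10.** With the random rule,
$$\mathbb E\,|\mathrm{Hub}_\sigma(x)|^2=O(k^2),\qquad \Pr\big[|\mathrm{Hub}_\sigma(x)|>10k^2\big]\le200ke^{-k/20}.$$
With the deterministic rule, $|\mathrm{Hub}_\sigma(x)|\le k^{O(1)}$.

*Proof.* For every pair in the definition, the middle fifth of $P_{uv}$ lies in the first three fifths of $P_{xv}$. Also $d(x,v)\in[\frac34 2^\sigma,2^{\sigma+1}]$. Cover this range by ten intervals of the form $[D,10D/9]$.

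If $d(x,v)\in[D,10D/9]$, the first three fifths of $P_{xv}$ lie in a $(2D/3)$-stem of $x$. So all the marked segments lie in at most $10k$ fixed stems, each of length at most $10r$. Apply Lemma 9 to each stem, with $q=20$. ∎

## 3. Proof of Theorem 1

As in [GKV], we divide the scales into blocks.

**Lemma 11.** There is an integer $\kappa=\Theta(\log k)$ with the following property. Let $i\ge0$ and $t\ge1$ be integers. Every ordered pair $(u,v)$ with scale in $[i,i+t)$ can be assigned vertices $x,y$ such that $u,x,y,v$ occur in this order on $P_{uv}$, and:

1. each $u$ has at most $k$ possible vertices $x$, and each $v$ has at most $k$ possible vertices $y$;
2. $x$ is the vertex of a state with level in $[i-3,i+t)$;
3. each $x$ occurs with at most $2^{\kappa t}$ vertices $y$.

*Proof.* Put $r=2^{i-2}$ and $R=2^{i+t}$. Let $x$ be the vertex of $s_{i-3}(u,v)$. Let $W$ be the part of $P_{uv}$ at distance between $r$ and $2r$ from $v$, and let $y$ be its deterministic mark.

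Since $d(u,x)<r$ and $d(u,v)\ge4r$, we have $W\subseteq P_{xv}$. This gives the order. The segment $W$ is determined by a $2r$-stem of $v$. Together with (1) and (2), this proves items 1 and 2.

Now fix $x$ and take $Z$ from Lemma 6. Every $W$ that occurs with $x$ lies in a path $P_{xz}$ of length at most $R$ with $z\in Z$. By Lemmas 6 and 9, the number of possible $y$ is $(2R/r)^{O(\log k)}=2^{O(t\log k)}$. ∎

**Serving a block.** Add all shortcuts $ux$, $xy$ and $yv$. The outer shortcuts $ux$ and $yv$ number at most $2nk$. Store the two lists of item 1 at each vertex, and store all shortcuts in a static dictionary with constant worst-case lookup time [FKS]. A query tries the at most $k^2$ pairs $(x,y)$.

**Serving a single scale with $O(nk)$ shortcuts.** For a scale $\sigma$, join each $u$ to all of $\mathrm{Hub}_\sigma(u)$. Call $u$ *good* if this set has size at most $10k^2$. For good $u$, a query scans the set and looks up the shortcut from each element to $v$.

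For the other vertices $u$, use Lemma 11 with $t=1$, keeping only the middle shortcuts $xy$ that they need. By Lemma 10, the expected number of these is at most
$$n\cdot200ke^{-k/20}\cdot k2^\kappa=O(n).$$
In both cases the query takes $O(k^2)$ time.

**High scales.** Let $\Lambda_1=\Lambda+\kappa$. Partition the scales from $\Lambda_1$ upwards so that the block starting at $i$ has length $t=\lfloor(i-\Lambda)/\kappa\rfloor$. This block has at most
$$2n2^{\Lambda-(i-3)}\cdot2^{\kappa t}\le16n$$
middle shortcuts.

From one block to the next, $i-\Lambda$ grows by a factor of at least $1+1/(2\kappa)$. Since $i-\Lambda\le\log n$, there are $O(\kappa\log\log n)$ blocks. Their total size is $O(nk\log k\log\log n)$.

**Low scales.** If $\log\Lambda_1<2\kappa$, serve each scale below $\Lambda_1$ separately. This costs $O(nk\Lambda_1)$.

Otherwise use blocks of length $t=\lfloor(\log\Lambda_1)/(2\kappa)\rfloor$. There are $O(nk\kappa\Lambda_1/\log\Lambda_1)$ outer shortcuts. By item 2 of Lemma 11, a state is used by at most four blocks. Hence the number of middle shortcuts over all these blocks is at most
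$$4N2^{\kappa t}=O\big(nk\log k\sqrt{\Lambda_1}\big).$$

In both cases the cost is
$$O\!\left(nk\log k\,\frac{\Lambda_1}{\log(k\Lambda_1)}\right)
=O\!\left(nk\log k\left(1+\frac{\log L}{\log(k\log L)}\right)\right).$$

**Queries.** Examine the blocks containing the candidate scales of Lemma 5. Every value found is the length of a walk from $u$ to $v$, and the correct block yields $d(u,v)$. Return the minimum. ∎

## 4. Proof of Theorem 3

Let
$$C_\sigma(u)=\{\operatorname{hub}(u,v):\sigma(u,v)=\sigma\}\subseteq \mathrm{Hub}_\sigma(u).$$
For each candidate scale $\sigma$, a query lists $C_\sigma(u)$ and $C_\sigma(v)$ in sorted order, with their distances from $u$ and $v$. It merges the two lists and returns the least value of $d(u,z)+d(z,v)$ over the common elements $z$. This is exact, and the lists have expected length $O(k)$. It remains to store them compactly.

We concatenate variable-length bit strings and mark their boundaries in bit vectors that support constant-time select [Cl]. This increases the space by a constant factor and gives constant-time access.

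### Pointer lists

Fix $j\le\sigma-3$. By (1)–(3), every $z\in C_\sigma(u)$ has a state $(x,i)\in F_j(u,0)$ with
$$j\le i\le\sigma,\qquad z\in \mathrm{Hub}_\sigma(x),\qquad d(u,z)=d(u,x)+d(x,z).$$
Encode $z$ by the position of $(x,i)$ in $F_j(u,0)$ and the position of $z$ in $\mathrm{Hub}_\sigma(x)$. These codes, in the order of the vertices $z$, form the *pointer list through level $j$*.

Let $Y=\sum_{(x,i)\in F_j(u,0)}|\mathrm{Hub}_\sigma(x)|$. A code takes $O(\log k+\log Y)=O(\log k+Y/k^2)$ bits. Lemma 10 gives $\mathbb EY^2=O(k^4)$. By the Cauchy–Schwarz inequality, a pointer list has expected size $O(k\log k)$ bits.

There are $O(w)$ scales. So one pointer list per vertex and scale takes $O(nk\log k)$ **words** in total.

### Part (a)

Put $j_0=\Lambda+\lceil\log w\rceil$. At most $2n/w$ states have level at least $j_0$. For their vertices $x$, store all sets $\mathrm{Hub}_\sigma(x)$ explicitly, with distances. For every $u$, store $F_{j_0}(u,0)$ with distances. These tables take $O(nk)$ words.

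For $\sigma\ge j_0+3$, store pointer lists through level $j_0$. Each entry is decoded in constant time.

For $\sigma<j_0+3$ there are two cases.

*Case 1: $\log(kL)>2\sqrt{\log n}$.* Then $j_0=O(\log(kL))$. Store the lists explicitly, in $O(nk\log(kL))$ words. If also $\log L\le\sqrt{\log n}$, then $\log(kL)\le2\log k$, so the space is $O(nk\log k)$.

*Case 2: $\log(kL)\le2\sqrt{\log n}$.* Then $j_0=O(\sqrt w)$. If $\sigma<j_0+3$ is a candidate scale for $(u,v)$, all vertices of $C_\sigma(u)\cup C_\sigma(v)$ are within distance $c_02^{j_0}$ of one another, for an absolute constant $c_0$.

Colour $V$ greedily so that distinct vertices within this distance receive distinct colours. By (P) with $r=1$, a colour takes $O(j_0\log k)$ bits. Replace vertex names in these lists by colours, and sort by colour. Merging still finds exactly the common vertices.

Each stored distance takes $O(j_0)$ bits. So an entry fits in $O(1)$ words, and the total space is
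$$O(nk\,j_0^2\log k/w)=O(nk\log k)\text{ words}.$$

For fixed $k$, use the deterministic marking rule. All lists then have bounded length, and the query time is $O(1)$ in the worst case.

### Part (b)

By part (a), we may assume $\log L>\sqrt{\log n}$. Then $\log w=O(\log\log L)$.

For every $u$ and $\sigma$, store the pointer list through level $\sigma-3$. For each state $(x,i)$, store $\mathrm{Hub}_i(x),\dots,\mathrm{Hub}_{i+3}(x)$ explicitly, with distances.

To decode an entry, it now suffices to solve the following problem. Given a state $s$, a level $j$ and a position in $F_j(s)$, find the state in that position and its distance from $s$. We use random jump lengths, in the spirit of Kleinberg's small-world routing [Kl].

Each state $s=(x,i)$ independently chooses $\delta(s)$ uniformly among the powers of two in $[1,\Lambda+\log n]$. It stores $F_{i+1}(s)$ and $F_{i+\delta(s)}(s)$ explicitly, with distances.

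For every scale $j>i$ and every $s^*\in F_j(s)$, fix a $j$-far target whose chain produces $s^*$. Put $j'=i+\delta(s)$ if this is at most $j$, and $j'=i+1$ otherwise. Let $s'$ be the first state of level at least $j'$ on that chain. By Lemma 8, $s'\in F_{j'}(s)$ and $s^*\in F_j(s')$. Store these two positions, using $O(\log k)$ bits.

A state stores $O(wk\log k)$ bits of positions. The total space is therefore $O(Nk\log k)=O(nk^2\log^2k)$ words.

To decode, move from $s$ to $s'$ and repeat until the level is at least $j$. Distances add, because the vertices of $s,s',s^*$ lie in this order on a shortest path.

Levels strictly increase, so each visited state has a fresh random value $\delta$. With probability $\Omega(1/\log w)$, this value is the largest power of two not exceeding the current gap $j-i$. In that case the gap at least halves. Thus one entry takes $O(\log^2w)$ expected steps.

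The jumps are independent of the marks, so a query takes expected time $O(k\log^2w)=O(k(\log\log L)^2)$. ∎

## 5. Proof of Theorem 4(a)

It suffices to reach $\operatorname{hub}(u,v)$ from $u$ in at most $a$ hops along $P_{uv}$, for every ordered pair $(u,v)$. Let $\sigma$ be the scale of the pair.

**Scales $\sigma\le\Lambda+4$.** Put $b=\lceil(\Lambda+2)^{1/a}\rceil$. For every state $s=(x,i)$, join $x$ to

* the vertices of $F_{i+yb^p}(s)$, for all $1\le y<b$ and $1\le p<a$;
* the sets $\mathrm{Hub}_i(x),\dots,\mathrm{Hub}_{i+b+2}(x)$.

The expected number of shortcuts is $O(Nkab)=O(a\,nk^2\log k\cdot(\log(kL))^{1/a})$.

Start at $(u,0)$ and put $j=\sigma-3<b^a$. At a state of level $i$ with $j-i\ge b$, let $yb^p$ be the leading term of $j-i$ in base $b$. By (2), one hop takes us to $s_{i+yb^p}(u,v)$. The new gap is less than $b^p$.

After at most $a-1$ hops, the current level $i$ satisfies $j-i<b$. By (1), $i\le\sigma\le i+b+2$. By (3), one more hop reaches the hub.

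**Scales $\sigma\ge\Lambda+5$.** We use an Ackermann-type recursion, as in [AS]. Let $S_0$ be the set of states of level 0. For $i\ge1$, let $S_i$ be the set of states of level at least $\Lambda+2i$. Then $|S_i|\le2n4^{-i}$.

For $i<i'$, a *link* $i\to i'$ joins the vertex $x$ of every $s\in S_i$ to the vertices of $F_{\Lambda+2i'}(s)$ and to
$$\mathrm{Hub}_{\Lambda+2i'+3}(x)\cup \mathrm{Hub}_{\Lambda+2i'+4}(x).$$
Its expected cost is $O(nk4^{-i})$. Install the following links, discarding those whose target exceeds $\log n$:

* from each $i\ge1$ to every $i'\in(i,2^i]$;
* from each $i\ge1$ to $A_p^{(l)}(i)$, for $1\le p\le a-2$ and $1\le l<i$;
* from $0$ to $A_a(l)$, for $0\le l\le\lambda_{2a}(n)$.

An index $i\ge1$ has at most $2^i+ai$ links, so the total cost is $O(nk(\lambda_{2a}(n)+a))$.

We claim that for $1\le p\le a-1$, every index in $[i,A_p(i)]$ that is at most $\log n$ is reachable from $i\ge1$ by at most $p$ links. This is immediate for $p=1$. For the induction step, note that $A_{p+1}(i)\le A_p^{(i)}(i)$. So the target lies in $[A_p^{(l)}(i),A_p^{(l+1)}(i)]$ for some $0\le l<i$. At most one link reaches the left end of this interval, and at most $p$ more reach the target.

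Since $A_a(0)=1$ and $A_a(l+1)=A_{a-1}(A_a(l))$, every index in $[1,\log n]$ is reachable from $0$ by at most $a$ links. Take such a sequence ending at $\lfloor(\sigma-3-\Lambda)/2\rfloor$. Use all links except the last to move through the states $s_{\Lambda+2i}(u,v)$, by (2). Use the last link to reach the hub, by (3). ∎

## 6. Lower bounds

We first build a system of paths that is hard to shortcut. We then add a backbone that carries all other shortest paths and keeps the skeleton dimension small. In this section $c=100$, and $K$ is an integer larger than a suitable absolute constant.

### 6.1 Templates

A *template* is a rooted tree with at least two nodes and the following additional data.

* Each node $\tau$ has an integer *height* $\operatorname{ht}(\tau)\in[0,g-1]$. The root has height 0, and heights strictly increase away from the root.
* For every $j$, at most $K-1$ edges join a node of height at most $j$ to a node of height greater than $j$.
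* Some non-root nodes are designated as *merging*.

Let $J_\tau$ be the set of heights of the merging nodes on the path from the root to $\tau$, inclusive. Put $\mu(\tau)=K^{|J_\tau|}$. Let $\nu(\tau)$ be the number of leaves in the subtree of $\tau$, and let $\Gamma$ be the total number of leaves. Define
$$M(z)=\sum_{\tau\ne\text{root}}\frac{z^{\operatorname{ht}(\tau)}}{\mu(\operatorname{parent}(\tau))}.$$

For every node $\tau$ and word $x\in\mathbb Z_K^g$, create *special vertices* $(\tau,x)^+$ and $(\tau,x)^-$. For a given node and sign, identify words that agree outside the coordinates in $J_\tau$. For every child $\tau'$ of $\tau$, add the arcs
$$(\tau,x)^+\to(\tau',x)^+,\qquad(\tau',x)^-\to(\tau,x)^-.$$

Give the leaves $\theta$ of each height distinct nonzero values $o_\theta\in\mathbb Z_K$. This is possible because there are at most $K-1$ of them. Add the *crossing arcs* $(\theta,x)^+\to(\theta,x')^-$, where $x'$ is obtained from $x$ by adding $o_\theta$ to coordinate $\operatorname{ht}(\theta)+1$.

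There is at most one directed path between any two special vertices. For vertices of the same sign, this holds because the template is a tree. For opposite signs, consider the last coordinate in which the two words differ. Its position and the difference there determine the leaf $\theta$, and hence the path.

**Lemma 12.** For every template there is an undirected graph $G$, satisfying the assumptions of Section 1, such that:

1. every directed path of special arcs is a shortest path of $G$;
2. $G$ has skeleton dimension $O(K)$;
3. the numbers of vertices and edges of $G$ are at least $K^g$ and at most $O(M(1)K^g)$;
4. the average edge length is $O(M(c))$.

*Proof.* **The backbone.** Consider the complete $K$-ary tree whose nodes of height $j$, called *sites*, are the suffixes $(x_{j+1},\dots,x_g)$. A special vertex $(\tau,x)^\pm$ belongs to the site of height $\operatorname{ht}(\tau)$ determined by $x$. A site of height $j$ has at most $2K\cdot K^j\le K^{j+2}$ special vertices.

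Replace a site of height $j$ with $q$ special vertices by the following *diamond*. In a complete $K$-ary tree of depth $j+2$, keep the first $\max(q,1)$ leaves and their ancestors. Give length $c^l$ to an edge whose parent endpoint is $l$ steps above the leaves. Glue two copies of this tree along their leaves. Call the leaves *slots*, and call the two roots the *lower* and *upper poles*. Every slot lies on a shortest path between the poles.

Join the upper pole of each site of height $j<g$ to the lower pole of its parent by an edge of length $c^{j+3}$. Join each special vertex to a slot of its own, in its site, by a *ramp* of length 1. Call the resulting graph $B$.

Consider a component of the subgraph of $B$ formed by the edges of length at most $c^i$. It is one of the following:

* a single vertex;
* a subdiamond whose two trees have depth $i$, with its ramps;
* the diamond of a site of height $i-2$, with everything below it;
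* all of $B$, when $i>g+2$.

In each case:

**(B1)** The component is incident with $O(K)$ edges of length at least $c^i$.

Moreover, the edges of length $c^i$ in the component are covered by two vertices, so a simple path uses at most four of them. If $f_i$ is the greatest length of a simple path with all edges of length at most $c^i$, then $f_0=1$ and $f_i\le4c^i+5f_{i-1}$. Hence:

**(B2)** A simple path of $B$ whose edges have length at most $c^i$ has length at most $4.5c^i$.

**Shortest paths.** Obtain $G$ by adding every special arc $yz$ as an undirected edge of length $(1+\eta)(d_B(y,z)-2)$. Here $\eta>0$ satisfies $\eta\operatorname{diam}(B)<1$. The *projection* of a special edge is a shortest path of $B$ between the corresponding slots.

A path that contains both a special edge and a non-special vertex uses at least one ramp for each special endpoint. Projecting shows that it is strictly longer than the $B$-distance between its endpoints.

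Now consider a path from $y$ to $z$ made only of special edges. If its projection is a shortest path of $B$, its length is less than $d_B(y,z)$. Otherwise its length exceeds $d_B(y,z)$, because all non-ramp lengths in $B$ are multiples of $c$.

The projection is a shortest path exactly when the special path is directed or is the reverse of a directed path. Indeed, at any special vertex, all incoming arcs project through one pole of its diamond and all outgoing arcs project through the other. A change of direction therefore visits a pole twice. Conversely, a directed path follows a simple path in the tree of sites, and passing through a slot between two poles costs nothing extra.

Thus directed paths are unique shortest paths, and every shortest path that is not such a path or its reverse lies in $B$. In particular, every edge is the unique shortest path between its ends. For a diamond edge this holds because any other route in $B$ contains its mirror edge.

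Increase all lengths by sufficiently small generic amounts. All shortest paths become unique, and the preceding conclusions persist. In (B1) and (B2) we continue to classify edges by their unperturbed lengths. The bound in (B2) holds with $5c^i$, also for special paths with such a projection. This proves item 1.

**Stems of paths in $B$.** Fix $u$ and $r$. Let $i\ge0$ be least with $5c^i\ge r/2$, so that $c^{i+1}\ge10r$. Take a shortest path from $u$ that lies in $B$ and has length at least $3r/2$.

By (B2), its part between distances $r$ and $3r/2$ overlaps an edge $e$ of length at least $c^i$. All edges before $e$ are shorter than $c^{i+1}$. So $e$ is incident with the component of $u$ considered in (B1), which leaves $O(K)$ choices. The edge $e$ determines the stem.

**Stems of special paths.** By symmetry, it suffices to treat directed paths from $u$.

Suppose $u$ has sign $-$ and height $j$. The first arc has length at least $c^{j+2}$, and the rest of the path has length at most $5c^{j+1}$. So the stem lies in one of the at most $K$ arcs leaving $u$.

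Suppose $u$ has sign $+$. A crossing arc at height $j$ has length at least $c^{j+3}$, and what follows it has length at most $5c^{j+2}$. So every stem lies in the tree formed by the arcs with $+$ tails that are reachable from $u$. This tree is a copy of a subtree of the template, with one crossing arc added at each leaf.

For this count, give the head of a crossing arc the height of its tail plus one. A vertex of height $j$ in this tree, other than $u$, is then at distance between $c^{j+2}$ and $5c^{j+2}$ from $u$. Choose the integer $j$ with $c^{j+2}\le r<c^{j+3}$. An arc containing the end of an $r$-stem either leaves $u$, or goes from height at most $j$ to height at least $j$. By the definition of a template, there are $O(K)$ such arcs. This proves item 2.

**Size and length.** A diamond of height $j$ with $q$ special vertices has size and total length $O(q+c^j)$. Also $\sum_jK^{g-j}c^j=O(K^g)$.

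A non-root node $\tau$ accounts for $O(K^g/\mu(\operatorname{parent}(\tau)))$ special vertices and arcs, including its crossing arcs if it is a leaf. Each of these arcs has length $O(c^{\operatorname{ht}(\tau)})$. The root accounts for $2K^g$ special vertices. Items 3 and 4 follow. ∎

### 6.2 Counting shortcuts

Say that a template has *long tails* if $\mu(\tau)^2\le\mu(\theta)$ whenever $\nu(\tau)\ge2$ and $\theta$ is a leaf in the subtree of $\tau$.

**Lemma 13.** Let $G$ be the graph of a template with long tails.

1. Every 3-hopset $H$ satisfies $|E\cup H|\ge\Gamma K^g$.
2. Suppose also that $\mu(\tau)\nu(\tau)\le\beta\Gamma$ whenever $\nu(\tau)\ge2$, where $\beta\ge1$. Then every $(2a+1)$-hopset $H$ satisfies $|E\cup H|\ge\Gamma^{1/a}K^g/\beta$.

*Proof.* A *route* is a directed path from a $+$ copy of the root to a $-$ copy of the root. Give a route through the leaf $\theta$ weight $1/\mu(\theta)$. Each of the $K^g$ starting vertices has $\mu(\theta)$ routes through $\theta$. So the total weight is $\Gamma K^g$.

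The *load* of a pair of vertices is the total weight of the routes containing both. For a pair lying on a common route, the load is

* $\mu(\tau)\nu(\tau')$, if the signs agree and the node $\tau$ of one vertex is an ancestor of the node $\tau'$ of the other;
* $\mu(\tau)\mu(\tau')/\mu(\theta)$, if the signs differ and $\theta$ is the unique leaf used between them.

The second value is at most $\min(\mu(\tau),\mu(\tau'))$. By the long-tail condition, it is at most 1 if $\nu(\tau),\nu(\tau')\ge2$.

Routes are unique shortest paths. So an exact path in $G\cup H$ between the ends of a route visits vertices of that route in order. Exactly one of its hops changes sign; call it the *central* hop. If every route has a hop of load at most $\phi$, then $|E\cup H|\ge\Gamma K^g/\phi$.

For item 1, take $\phi=1$. If the central hop touches an end of the route, its load is at most 1. Otherwise there is one hop on each side of it, with loads $\nu(\tau)$ and $\nu(\tau')$. If both exceed 1, the central hop has load at most 1.

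For item 2, take $\phi=\beta\Gamma^{1-1/a}\ge1$, and suppose all hops have load greater than $\phi$. On either side, let $\tau_0,\tau_1,\dots$ be the template nodes visited, starting from the root. If $i<a$ and $\mu(\tau_i)\le\Gamma^{i/a}$, then the next node on that side, if it exists, satisfies
$$\nu(\tau_{i+1})>\beta\Gamma^{1-(i+1)/a}\ge1.$$
Hence $\nu(\tau_{i+1})\ge2$ and $\mu(\tau_{i+1})\le\Gamma^{(i+1)/a}$. The induction starts from $\mu(\tau_0)=1$.

If one side has fewer than $a$ hops, the central hop therefore has load at most $\Gamma^{1-1/a}\le\phi$. Otherwise both sides have exactly $a$ hops, and the central hop has load at most 1. Both cases contradict the assumption. ∎

### 6.3 Proof of Theorem 2

Choose $K=\Theta(k)$ so that Lemma 12 gives skeleton dimension at most $k$.

A *batch of depth $t$* at a template node consists of $K-2$ paths attached to that node. Each path has $t$ merging nodes, at the next $t$ heights. Both templates below consist of a path from the root, the *spine*, with batches attached.

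In both, a batch starts no lower than the height at which the previous batch ends. So the bound of $K-1$ edges in the definition of a template holds. Also, a batch of depth $t$ is attached only where $\mu=K^t$. So both templates have long tails.

**The term involving $L$.** Let $\gamma=\lfloor\frac18\log L\rfloor$. Let $t$ be least with $K^t\ge K\gamma$, and put $q=\lfloor\gamma/(4t)\rfloor$.

After the root, the spine has merging nodes at heights $1,\dots,t$. It then has non-merging nodes at heights $t+1,2t+1,\dots,qt+1$. Attach a batch of depth $t$ to each of these $q$ nodes.

For $L\ge L_0$, we have $q\ge1$ and all heights are below $\gamma\le g$. Moreover,
$$M(1)\le2+q(1+2K)/K^t=O(1).$$
The average edge length is therefore $O(c^\gamma)=O(L^{0.84})$, which is at most $L$. Since $t=O(\log(K\gamma)/\log K)$,
$$\Gamma=q(K-2)=\Omega\!\left(k\log k\,\frac{\log L}{\log(k\log L)}\right).$$

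**The term involving $n$.** Put $p=\lfloor\log K/\log(2c)\rfloor\ge3$. The spine has a node at every height. It merges at heights 1 and 2 and at the positive multiples of $p$. At height $j\ge2$ it thus has
$$\mu=K^{t_j}\ge K(2c)^j,\qquad\text{where } t_j=2+\lfloor j/p\rfloor.$$

Let $j_1=p$ and $j_{i+1}=j_i+t_{j_i}$. Attach a batch of depth $t_{j_i}$ at height $j_i$ whenever $j_{i+1}<g$. End the spine at the last such node.

Since $j_{i+1}\le(1+3/p)j_i$ and $g\ge\log^2k$, the number of batches is $\Omega(p\log(g/p))=\Omega(\log k\log g)$. Hence $\Gamma=\Omega(k\log k\log g)$.

The spine contributes $O(1)$ to $M(c)$. A batch at height $j$ contributes at most
$$K\sum_{l\ge1}\frac{c^{j+l}}{K(2c)^jK^{l-1}}=O(2^{-j}).$$
So $M(1)\le M(c)=O(1)$, and the average edge length is at most an absolute constant, which we may take to be at most $L_0$.

**Conclusion.** Both graphs have $n=\Theta(K^g)$ vertices and $O(K^g)$ edges. Since $g\ge\log^2k$, we have $\log\log n=\Theta(\log g)$. As $\Gamma\ge K-2$ is large, Lemma 13 gives
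$$|H|\ge\Gamma K^g-|E|=\Omega(\Gamma n).$$
The template with the larger $\Gamma$ gives $|H|=\Omega(\Phi)$. ∎

### 6.4 Proof of Theorem 4(b)

Fix an integer $D>\max(a,1/\varepsilon)$ and a sufficiently large $K\ge D+2$. Let $k=O(K)$ be the bound from Lemma 12. For an integer $t$, put $b=K^t$.

A *stage* is a path of $t$ merging nodes followed by $b$ non-merging nodes. Attach a stage of generation 1 to the root. For $i<D$, attach a stage of generation $i+1$ to each non-merging node of generation $i$. To each non-merging node of generation $D$, attach a path of $Dt$ merging nodes.

Assign heights in preorder, visiting an attached subtree before the next node of the current stage. At any point of this traversal, at most $D+1\le K-1$ edges lead from visited to unvisited nodes. So the edge bound for templates holds.

The tree has $O(Dtb^D)$ nodes and $\Gamma=b^D$ leaves. Nodes of generation $i$ have $\mu\le b^i$ and $\nu\le b^{D-i+1}$. Leaves have $\mu=b^{2D}$. Thus the template has long tails, and Lemma 13(2) applies with $\beta=b$.

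Each of the $b^{i-1}$ stages of generation $i$ contributes at most $3b^{1-i}$ to $M(1)$. The final paths contribute at most 2 in total. So $M(1)\le3D+2$, and the graph has $\Theta(K^g)$ vertices and edges.

Take the largest $t$ for which the template has at most $\frac18\log L$ nodes. All heights are then below $g$, and for large $L$ the average edge length is at most $L$. With constants depending on $D$ and $K$, we have $b^D=\Omega(\log L/\log\log L)$. Every $(2a+1)$-hopset therefore satisfies
$$|H|\ge b^{D/a-1}K^g-|E|=\Omega\!\left(n\Big(\frac{\log L}{\log\log L}\Big)^{1/a-1/D}\right).$$
For large $L$ this exceeds $n(\log L)^{1/a-\varepsilon}$. ∎

## References

* **[ADFGW]** I. Abraham, D. Delling, A. Fiat, A. V. Goldberg, R. F. Werneck. Highway dimension and provably efficient shortest path algorithms. *J. ACM* 63(5), 2016.
* **[AS]** N. Alon, B. Schieber. Optimal preprocessing for answering on-line product queries. Technical Report 71/87, Tel Aviv University, 1987.
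* **[BFN]** Y. Bartal, N. Fandina, O. Neiman. Covering metric spaces by few trees. ICALP 2019; arXiv:1905.07559.
* **[CI]** S. Collette, J. Iacono. Distances and shortest paths on graphs of bounded highway dimension: simple, fast, dynamic. arXiv:2312.04235.
* **[Cl]** D. Clark. *Compact Pat Trees.* PhD thesis, University of Waterloo, 1996.
* **[FF]** A. E. Feldmann, A. Filtser. Highway dimension: a metric view. SODA 2025; arXiv:2412.20490.
* **[FKS]** M. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with O(1) worst case access time. *J. ACM* 31(3), 1984.
* **[GKV]** S. Gupta, A. Kosowski, L. Viennot. Exploiting hopsets: improved distance oracles for graphs of constant highway dimension and beyond. ICALP 2019; arXiv:1803.06977.
* **[HT]** D. Harel, R. E. Tarjan. Fast algorithms for finding nearest common ancestors. *SIAM J. Comput.* 13(2), 1984.
* **[Kl]** J. Kleinberg. The small-world phenomenon: an algorithmic perspective. STOC 2000.
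* **[KV]** A. Kosowski, L. Viennot. Beyond highway dimension: small distance labels using tree skeletons. SODA 2017; arXiv:1609.00512.
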